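# Equations and resolutions of Littlewood varieties in all types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sam and Weyman introduced analogues of determinantal varieties for the exceptional groups. They obtained Littlewood complexes in type G₂, and equations for at most three vectors in types F₄ and E₆. We determine the minimal generators of the ideals of all their exceptional varieties, for any number of vectors. For every fundamental representation of every simple group we construct Littlewood complexes and compute their homology. We prove that the associated quadratic algebra is reduced and Koszul in an explicit range, which is sharp for Koszulness in the five exceptional cases. This settles the five conjectures of Sam and Weyman: one is true and four are false.

## 1. Introduction

We work over $\mathbb C$ and use Bourbaki's numbering. Let $G$ be simple and simply connected, with irreducible modules $V_\nu$. Fix a node $a$ and put $\varpi=\omega_a$ and $V=V_\varpi$. For a finite-dimensional space $E\neq0$, let
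$$A=\operatorname{Sym}(E\otimes V^*)=\mathbb C[\operatorname{Hom}(E,V)].$$
We write $S_\lambda$ for Schur functors and $\lambda'$ for the transposed partition.

For a set $J$ of nodes, let $W_J\subset V$ be the sum of the weight spaces with weights in $\varpi+\sum_{j\in J}\mathbb Z\alpha_j$. It is stable under the parabolic subgroup $P_J$, so
$$Y_J=G\cdot \operatorname{Hom}(E,W_J)$$
is closed. Let $I_J\subset A$ be its ideal. Only the connected component of $a$ in $J$ matters. The exceptional Littlewood varieties of [SW] are the $Y_J$ for the smallest nontrivial representation $V$.

### Previous results

The $Y_J$ are normal with rational singularities [Ke, SW]. Lőrincz [Lo] extended this to positive characteristic under a good filtration hypothesis. He also found equations of certain subvarieties of $Y_J$, taking generators of $I_J$ as given.

For the vector representations of the classical groups, the equations and Littlewood complexes are in [SW], and the homology of the complexes is computed in [SSW]. For the exceptional groups, [SW] gives:

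- the minimal resolution and Littlewood complexes for G₂ with $\dim E=2$;
- computer-assisted proofs of generation by quadrics for F₄ and E₆ with $\dim E=\dim W_J=3$.

For $J=\emptyset$ one gets a highest weight cone. Its ideal is quadratic (Kostant) and its ring is Koszul [Be, IM]. For $\dim E=1$ its Koszul dual is studied in [GKR, CP1]. The quadrics $Q$ below are the "strong section constraint" of mathematical physics, whose linear solutions are described in [CP2]. I know of no later progress on the conjectures of [SW].

### Equations

A *chain of rank $r$* is a sequence $J=(j_1,\dots,j_{r-1})$ of distinct nodes, starting at $a$, in which consecutive nodes are joined by single edges. The empty chain has rank 1. The weights of $W_J$ are $\epsilon_1=\varpi$ and $\epsilon_{k+1}=\epsilon_k-\alpha_{j_k}$. For $\ell(\lambda)\le r$ put $[\lambda]_J=\sum\lambda_i\epsilon_i$.

A *neighbour* of a nonempty chain is a node $t\notin J$ adjacent to some $j_k$. The index $k=k(t)$ is unique. Put $b(t)=-\langle\alpha_t,\alpha_{j_k}^\vee\rangle$.

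Define $Q\subset A_2$ as the invariant complement in
$$A_2=(S^2E\otimes V_{2\varpi}^*)\oplus(\Lambda^2E\otimes V_{2\varpi-\alpha_a}^*)\oplus Q .$$

**Theorem 1.** *For every $G,a,E$ and every nonempty chain $J$, the module of minimal generators of $I_J$ is*
$$Q\ \oplus\bigoplus_{t:\ b(t)=1}\Lambda^{k+2}E\otimes V^*_{\nu_t},\qquad \nu_t=\epsilon_1+\dots+\epsilon_k+2\epsilon_{k+1}-\alpha_t,$$
*where $t$ runs over neighbours of $J$ and $k=k(t)$.*

Table 1 lists the result for the largest spherical varieties of [SW]. The number $m_0$ is defined below.

**Table 1.**

| $G$ | $J$ | $Q$ | other generators | $m_0$ |
|---|---|---|---|---|
| G₂ | (1) | $S^2E\oplus\Lambda^2E\otimes V$ | none | 4 |
| F₄ | (4,3) | $S^2E\otimes(\mathbb C\oplus V)\oplus\Lambda^2E\otimes V_{\omega_1}$ | none | 4 |
| E₆ | (1,3,4,2) | $S^2E\otimes V_{\omega_6}^*$ | $\Lambda^5E\otimes V^*_{2\omega_2+\omega_6}$ | 5 |
| E₇ | (7,6,5,4,2) | $S^2E\otimes V_{\omega_1}\oplus\Lambda^2E$ | $\Lambda^6E\otimes V_{\omega_1+2\omega_2}$ | 6 |
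| E₈ | (8,7,6,5,4,2) | $S^2E\otimes(\mathbb C\oplus V_{\omega_1})\oplus\Lambda^2E\otimes V$ | $\Lambda^7E\otimes V_{\omega_1+2\omega_2}$ | 7 |

For these five pairs $(G,a)$, exactly four proper connected sets $J\ni a$ are not chains. Each is the complement of one node $c$. They give the remaining varieties of [SW], with $\dim W_J=6,10,12,14$.

**Theorem 2.** *In these four cases, for every $E$, the module of minimal generators of $I_J$ is as follows.*

| $G$ | $c$ | minimal generators |
|---|---|---|
| F₄ | 1 | $S^2E\otimes(\mathbb C\oplus V)\ \oplus\ \Lambda^3E\otimes V_{\omega_3}$ |
| E₆ | 6 | $S^3E\ \oplus\ S_{21}E\otimes V_{\omega_2}\ \oplus\ \Lambda^6E\otimes V_{3\omega_2}$ |
| E₇ | 1 | $\Lambda^2E\ \oplus\ S^3E\otimes V\ \oplus\ S_{21}E\otimes V_{\omega_2}\ \oplus\ \Lambda^7E\otimes V_{3\omega_2}$ |
| E₈ | 1 | $S^2E\ \oplus\ \Lambda^2E\otimes V\ \oplus\ S^3E\otimes V_{\omega_7}\ \oplus\ S_{21}E\otimes V_{\omega_2}\ \oplus\ \Lambda^8E\otimes V_{3\omega_2}$ |

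By Lemma 6, $I_J$ is a sum of isotypic components of $A$. So both theorems give actual generators: take the isotypic components of the listed types.

### Resolutions

Let $m_0$ be the minimum of $r+b(t)-1$ over nonempty chains $J$, of rank $r$, and neighbours $t$ such that $(J,t)$ is not a chain. Put $m_0=\infty$ if there is no such pair.

Let $R=A/(Q)$. Let $\mathfrak L=\bigoplus_{d\ge1}\mathfrak L_d$ be the Lie superalgebra generated by the odd space $\mathfrak L_1=E^*\otimes V$ with relations $Q^\perp\subset S^2\mathfrak L_1$. Thus $\mathfrak L_2^*=Q$. In §3 we obtain $\mathfrak L$ from a Kac–Moody algebra by transposing partitions.

**Theorem 3.** *Let $G$ and $a$ be arbitrary and $\dim E\le m_0$.*

*(a) The ideal $(Q)$ is the intersection of the $I_J$ over all nonempty chains. The ring $R$ is reduced and Koszul.*

*(b) The Chevalley–Eilenberg complex*
$$\mathbf T=A\otimes\Lambda\mathfrak L_2^*\otimes\operatorname{Sym}\mathfrak L_3^*\otimes\Lambda\mathfrak L_4^*\otimes\cdots,$$
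*with $\mathfrak L_d^*$ in homological degree $d-1$, is an $A$-free resolution of $R$. Hence $\operatorname{Tor}^A_i(R,\mathbb C)_d=H^{d-i}(\mathfrak L_{\ge2})_d$, and there is a Littlewood identity of formal characters of $GL(E)\times G$:*
$$1+\sum_{\lambda\ne\emptyset}\ \sum_{\operatorname{rank}J=\ell(\lambda)}s_\lambda(x)\operatorname{ch}V^*_{[\lambda]_J}(g)=\prod_{d\ge1}\det\bigl(1-(x,g)\mid\mathfrak L_d^*\bigr)^{(-1)^d}.$$

*For the five pairs of Table 1, $R$ is not Koszul when $\dim E>m_0$.*

Say that a weight *vanishes on $J$* if it is orthogonal to $\alpha_j$ for all $j\in J$.

**Theorem 4.** *For every dominant weight $\eta$ there are finite-dimensional $G$-modules $N_{i,\mu}$ and, for all partitions $\lambda$, finite complexes*
$$C(\lambda,\eta)_i=\bigoplus_\mu S_{\lambda/\mu}V^*\otimes N_{i,\mu},\qquad C(\lambda,\eta)_0=S_\lambda V^*\otimes V_\eta^*,$$
*whose homology is given by formula (2) below. Suppose that $1\le\ell(\lambda)\le m_0$ and that $\eta$ vanishes on all chains of rank less than $\ell(\lambda)$. Then $C(\lambda,\eta)$ is a resolution of*
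$$\bigoplus_JV^*_{[\lambda]_J+\eta},$$
*where $J$ runs over the chains of rank $\ell(\lambda)$ on which $\eta$ vanishes.*

For the vector representations in types B, C, D one has $\mathfrak L_{\ge3}=0$, and $C(\lambda,0)$ is the classical Littlewood complex. The twist by $\eta$ plays the role of the spinor modules of [SW, §4]. In general $\mathbf T$ is not minimal, and I do not give closed formulas for all Betti numbers.

**Corollary 5.** *Conjecture 7.7 of [SW] (quadratic generation for four vectors in type E₆) is true. So is the suggestion in [SW, Remark 7.6] that the union of the two varieties for five vectors has a quadratic ideal. Conjectures 6.5, 7.4, 8.2 and 9.1, that the Tor modules of the varieties in Theorem 2 are Schur functors on $E$ and $V$, are false.*

**Sources of the methods.** Section 3 combines the Garland–Lepowsky theorem with transposition of partitions. This transfer of homology is an instance of the super duality of Cheng, Kwon and Wang [CKW], and I claim no novelty for it. Related constructions appear in [Sa] for the classical groups, in [CP1] for one vector, and in [Ko] for exterior powers of the adjoint representation. Casimir eigenvalues are used in a related way in [Ko, LM]. The spinor calculation in §5.3 extends the first terms of the one in [SW, §4.1] to all $\dim E$. No computer calculation is needed.

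## 2. Coordinate rings

The following lemma is standard.

**Lemma 6.** *The space $(I_J)_d$ is the sum of the $V_\nu^*$-isotypic components of $A_d$ for which $d\varpi-\nu$ involves a simple root outside $J$. If $J$ is a chain of rank $r$, then*
$$\mathbb C[Y_J]=\bigoplus_{\ell(\lambda)\le r}S_\lambda E\otimes V^*_{[\lambda]_J}.$$
*In particular $(I_J)_2=Q$ for every nonempty chain.*

*Proof.* The annihilator of $(I_J)_d$ in $S^d(E^*\otimes V)$ is spanned by the powers $y^d$ with $y\in Y_J$. It is therefore the $G$-module generated by $S^d(E^*\otimes W_J)$.

This subspace is the sum of all weight spaces with weights in $d\varpi+\sum_{j\in J}\mathbb Z\alpha_j$, and the unipotent radical of $P_J$ acts trivially on it. So its highest weight vectors for the Levi subgroup are exactly the $G$-highest weight vectors with such weights. This proves the first claim.

For a chain, the derived Levi subgroup acts as $SL(W_J)$, and the Cauchy formula gives the second claim. ∎

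## 3. Construction of the complexes

Fix $N\ge2$. Attach to $a$, by single edges, a path of *new* nodes $0,-1,\dots,1-N$, with $0$ adjacent to $a$. The resulting diagram is a tree, so it defines a symmetrizable Kac–Moody algebra. Let $\mathfrak n=\bigoplus_{d\ge1}\mathfrak n_d$, where $\mathfrak n_d$ is the sum of the root spaces whose $\alpha_0$-coefficient is $-d$.

Let $F=\mathbb C^N$ have weights $\delta_1,\dots,\delta_N$. Embed the root lattice in the weight lattice of $GL(F)\times G$ by
$$\alpha_{-i}=\delta_i-\delta_{i+1},\qquad \alpha_0=-\delta_1-\varpi .$$
Then $\mathfrak n$ is a $GL(F)\times G$-module, generated as a Lie algebra by $\mathfrak n_1=F\otimes V$.

For $w$ in the Weyl group let $\Phi(w)=\{\beta>0:w^{-1}\beta<0\}$, a set of $l(w)$ real roots. Let $\mathcal W$ be the set of $w$ such that every root in $\Phi(w)$ involves $\alpha_0$.

Extend $\eta$ to a dominant weight $\hat\eta$ vanishing on the new nodes. Let $L(\hat\eta)$ be the irreducible highest weight module, and let $\hat\rho$ be a Weyl vector. For $w\in\mathcal W$ define $\mu^\eta(w)$ and $\nu^\eta(w)$ by
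$$w(\hat\eta+\hat\rho)-(\hat\eta+\hat\rho)=\sum_i\mu^\eta_i(w)\delta_i+\nu^\eta(w)-\eta .$$
Distinct $w$ give distinct pairs, because $\hat\eta+\hat\rho$ is regular dominant. The theorem of Garland and Lepowsky [GL, Theorem 8.6] states that
$$H_j(\mathfrak n,L(\hat\eta))=\bigoplus_{w\in\mathcal W,\ l(w)=j}S_{\mu^\eta(w)}F\otimes V_{\nu^\eta(w)}. \tag{1}$$

The elements of $\mathcal W$ of length at most two are $1$, $s_0$, $s_0s_{-1}$ and $s_0s_a$. Low-degree homology gives minimal generators and relations, so (1) yields two presentations.

- The Lie algebra $\mathfrak n$ has generators $F\otimes V$ and relations $\Lambda^2F\otimes V_{2\varpi}\oplus S^2F\otimes V_{2\varpi-\alpha_a}\subset\Lambda^2(F\otimes V)$.
- The $\mathfrak n$-module $L(\hat\eta)$ has generators $V_\eta$ and relations $F\otimes V_{\varpi+\eta}\subset\mathfrak n_1\otimes V_\eta$.

Each listed summand has multiplicity one in the indicated space. Hence $\mathfrak n$, $L(\hat\eta)$, their Chevalley–Eilenberg complex and its homology are polynomial functors of $F$ in each degree. By Schur–Weyl duality, the degree $d$ parts are determined by any $N\ge d$.

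Polynomial functors can be evaluated on super vector spaces, and evaluation is an exact symmetric tensor functor. Evaluate on $E^*$, regarded as purely odd. Then $S_\mu F$ becomes $S_{\mu'}E^*$ and $\mathfrak n$ becomes $\mathfrak L$. The module $L(\hat\eta)$ becomes a graded $\mathfrak L$-module $M$ with $M_0=V_\eta$. We call this operation *transposition*.

Let $\mathbf T^\eta$ be the graded dual of the Chevalley–Eilenberg chain complex of $\mathfrak L$ with coefficients in $M$. Give a $j$-cochain of internal degree $d$ the homological degree $d-j$. Elements of $\mathfrak L_1^*$ are cocycles, so $\mathbf T^\eta$ is a complex of free $A$-modules. Its zeroth term is $A\otimes V_\eta^*$. For $\eta=0$ it is $\mathbf T$, which begins with $A\otimes Q\to A$. Thus $H_0(\mathbf T)=R$.

Write $\mathbf T^\eta_i=A\otimes\bigoplus_\mu S_\mu E\otimes N_{i,\mu}$. Define $C(\lambda,\eta)$ as the multiplicity space of $S_\lambda E$ in $\mathbf T^\eta$, for any $E$ with $\dim E\geq\ell(\lambda)$. By the Cauchy formula its terms are those in Theorem 4. They vanish for $i>|\lambda|$. Transposing (1) gives, for $N\ge|\lambda|$,
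$$H_i\bigl(C(\lambda,\eta)\bigr)=\bigoplus_{\substack{w\in\mathcal W:\ \mu^\eta(w)=\lambda'\\ l(w)=|\lambda|-i}}V^*_{\nu^\eta(w)}. \tag{2}$$

## 4. Proofs of Theorems 1, 3 and 4

We take $N$ at least as large as any degree under consideration. We omit the superscript $\eta$ when $\eta=0$, and put $e(w)=|\mu(w)|-l(w)$.

### 4.1. The set $\mathcal W$

If $l(ws_t)>l(w)$, then $\Phi(ws_t)=\Phi(w)\cup\{w\alpha_t\}$. So prefixes of reduced words of elements of $\mathcal W$ lie in $\mathcal W$. Induction on length gives
$$w(\hat\eta+\hat\rho)-(\hat\eta+\hat\rho)=-\sum_{\beta\in\Phi(w)}m_\beta\beta,$$
where $m_\beta\ge1$, and $m_\beta=1$ if $\eta=0$.

For $w\in\mathcal W$, each $-\beta$ is a weight of some $\mathfrak n_d$. Its $\delta$-coordinates are therefore nonnegative with sum $d$. It follows that:

- $\mu_1$ and $e$ are nondecreasing along reduced words;
- $\mu_1(w)\le\mu_1^\eta(w)$;
- $e(w)=0$ exactly when all roots in $\Phi(w)$ have $\alpha_0$-coefficient 1.

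Let $J$ be a chain of rank $r$. Together with the new nodes it forms a diagram of type A. Its simple roots are the differences of consecutive terms of
$$-\delta_N,\dots,-\delta_1,\ \epsilon_1,\dots,\epsilon_r .$$
Let $\Sigma_J$ be its Weyl group. The elements of $\Sigma_J\cap\mathcal W$ are the shuffles of the two parts of this sequence. They are indexed by partitions with $\ell(\lambda)\le r$ and $\lambda_1\le N$: in $w_{J,\lambda}$, the term $\epsilon_i$ precedes $-\delta_j$ exactly when $j\le\lambda_i$. For $w=w_{J,\lambda}$ we get
$$\Phi(w)=\{-\delta_j-\epsilon_i:j\le\lambda_i\},\quad\mu(w)=\lambda',\quad\nu(w)=[\lambda]_J,\quad e(w)=0. \tag{3}$$

Put $p_k=\#\{i\ge1:\lambda_{k+i}\ge i\}$. Among the first $N+k$ terms, the shuffle replaces $-\delta_1,\dots,-\delta_{p_k}$ by $\epsilon_{k+1},\dots,\epsilon_{k+p_k}$. So every weight $\gamma$ vanishing on the new nodes satisfies
$$w_{J,\lambda}\gamma-\gamma=\sum_{k=1}^{r-1}\langle\gamma,\alpha_{j_k}^\vee\rangle\sum_{i=1}^{p_k}(\delta_i+\epsilon_{k+i}). \tag{4}$$

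Suppose $J\neq\emptyset$ and let $t\notin J$ be a node of $G$. Apply (4) to $\gamma=\alpha_t$. It shows that $w=w_{J,\lambda}s_t$ lies in $\mathcal W$ exactly when $t$ is a neighbour and $p_{k(t)}\ge1$. In that case, with $k=k(t)$ and $b=b(t)$,
$$w_{J,\lambda}\alpha_t=\alpha_t-b\sum_{i=1}^{p_k}(\delta_i+\epsilon_{k+i}),\qquad \mu_1(w)=\ell(\lambda)+b,\qquad e(w)=bp_k-1. \tag{5}$$

**Lemma 7.** *If $1\ne w\in\mathcal W$ and $\mu_1(w)\le m_0$, then $w=w_{J,\lambda}$ for some $\lambda$ and some chain $J$ of rank $\ell(\lambda)$.*

*Proof.* It suffices to show that $w\in\Sigma_J$ for some chain, since by (3) we may then shorten the chain to rank $\ell(\lambda)$.

Write $w=vs_t$ with $l(v)<l(w)$. By induction $v=w_{J,\kappa}$, and we may take $J$ of rank $r=\max(2,\ell(\kappa))$. If $t$ is new or lies in $J$, we are done.

Otherwise $t$ is a neighbour with $p_{k(t)}\ge1$, so $\ell(\kappa)=r$. By (5), $r+b(t)\le m_0$. By the definition of $m_0$, the sequence $(J,t)$ is then a chain, and $w\in\Sigma_{(J,t)}$. ∎

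### 4.2. Proof of Theorem 4

Let $w$ contribute to (2). Then $\mu_1(w)\le\mu_1^\eta(w)=\ell(\lambda)\le m_0$. By Lemma 7, $w=w_{J,\kappa}$, where $J$ has rank $r=\ell(\kappa)\le\ell(\lambda)$. In particular $p_k\geq1$ for all $k\le r-1$.

Suppose $\eta$ does not vanish on $J$. Then $r=\ell(\lambda)$ by hypothesis. But (4), applied to $\hat\eta$, gives $\mu_1^\eta(w)>r$, a contradiction.

Hence $\eta$ vanishes on $J$ and $w\hat\eta=\hat\eta$. By (3), $\kappa=\lambda$, and $w$ contributes $V^*_{[\lambda]_J+\eta}$ to $H_0$. Conversely, every such chain gives a contributing element, and distinct chains give distinct elements. ∎

### 4.3. Proof of Theorem 3

By Theorem 4 with $\eta=0$, the complex $\mathbf T$ has no higher homology. The complex $\mathbf T\otimes_A\mathbb C$ is the cochain complex of $\mathfrak L_{\ge2}$, which gives the Tor formula. Taking the Euler characteristic of $\mathbf T$ gives the identity. This proves (b).

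Every irreducible summand of $R$ has the form $S_\lambda E\otimes V^*_{[\lambda]_J}$ for a nonempty chain $J$. By Lemma 6 it does not lie in $I_J/(Q)$. Hence $\bigcap_J I_J=(Q)$, and $R$ is reduced.

For every $E$, the enveloping algebra $U(\mathfrak L)$ is the quadratic dual of $R$. A quadratic algebra is Koszul if and only if its dual is [PP, Chapter 2]. So $R$ is Koszul if and only if $H^j(\mathfrak L)_d=0$ for $j\neq d$, that is, if and only if $\mathbf T$ has no higher homology. This proves (a).

Finally, take $J$ from Table 1, its unique neighbour $t$, and $\lambda=(2^r)$. The pair $(b,p_k)$ is $(3,1)$ for G₂, $(2,1)$ for F₄, and $(1,2)$ in type E. By (5), $w=w_{J,\lambda}s_t$ has $e(w)>0$ and $\mu_1(w)=m_0+1$. By (2), it contributes higher homology to $\mathbf T$ whenever $\dim E>m_0$. ∎

### 4.4. Proof of Theorem 1

Now $E$ is arbitrary. The algebra $R$ is the transpose of
$$R'=\Lambda(\mathfrak n_1^*)/(d\,\mathfrak n_2^*)=\bigoplus_jH^j(\mathfrak n)_j=\bigoplus_{e(w)=0}R'_w,\qquad R'_w=(S_{\mu(w)}F\otimes V_{\nu(w)})^*.$$
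Write $R=\bigoplus R_w$ for the corresponding multiplicity-free decomposition. By Lemma 6 and (3),
$$I_J/(Q)=\bigoplus_{e(w)=0,\ w\notin\Sigma_J}R_w .$$

For $e(w)=0$ put $\xi_w=\bigwedge_{\beta\in\Phi(w)}\xi_\beta$, where $0\neq\xi_\beta\in\mathfrak n_1^*$ has weight $\beta$. This monomial spans its weight space in $\Lambda(\mathfrak n_1^*)$, by Kostant's classical argument. Indeed, take another monomial of the same weight and cancel common factors. Real roots have multiplicity one, so we are left with a sum of roots in $\Phi(w)$ equal to a sum of positive roots outside $\Phi(w)$. Applying $w^{-1}$ shows that both sums are empty.

This weight occurs in $R'_w$. So the class of $\xi_w$ is a nonzero vector in the irreducible module $R'_w$.

Suppose $e(w)=0$ and $w\notin\Sigma_J$. A reduced word for $w$ has a prefix $w_{J,\lambda}s_t$ with $t\notin J$ a node of $G$. By (5), $t$ is a neighbour and $b(t)=p_k=1$, where $k=k(t)$. Thus $\lambda_{k+1}\ge1$, and $\Phi(w)$ contains
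$$\{-\delta_1-\epsilon_i:i\le k+1\}\cup\{\alpha_t-\delta_1-\epsilon_{k+1}\}=\Phi(w_t),\qquad w_t:=w_{J,(1^{k+1})}s_t .$$
So $\xi_{w_t}$ divides $\xi_w$, and $R'_w$ lies in the ideal generated by $R'_{w_t}$. This is an inclusion of polynomial functors, so it survives transposition. Therefore $I_J/(Q)$ is generated by the modules
$$R_{w_t}=\Lambda^{k+2}E\otimes V^*_{\nu_t},\qquad b(t)=1.$$

It remains to prove minimality. Let $-\gamma$ be a $G$-weight in degree $d$ of the ideal generated by $R_{w_u}$. Then $d\varpi-\gamma$ involves $\alpha_u$. For $t\ne u$, the weight $(k(t)+2)\varpi-\nu_t$ does not involve $\alpha_u$. So no $R_{w_t}$ is redundant. These modules have degree at least three, so no quadric is redundant either. ∎

## 5. Proof of Theorem 2

Put $W=W_J$, $I=I_J$ and $\mathcal G=I/A_+I$. Let $L$ be the derived Levi subgroup of $P_J$, and let $n$ be its rank. It has type C₃, D₅, D₆ or D₇, and $W$ is its vector representation.

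Normalize $(\alpha_a,\alpha_a)=2$. Choose orthonormal vectors $e_1,\dots,e_n$ such that the simple roots of $L$ are $\alpha_a=e_1-e_2,\dots,e_{n-1}-e_n$, followed by $2e_3$ or $e_{n-1}+e_n$. This last root is the one adjacent to $c$. In type E we have $\alpha_2=e_{n-1}-e_n$.

A bar denotes orthogonal projection to the span of the $e_i$. Put $z=\omega_c/2$ and $s=(z,\alpha_c)$, so $s=1$ for F₄ and $s=\frac12$ in type E. Then
$$\bar z=0,\qquad\varpi=z+e_1,\qquad\sigma:=-\bar\alpha_c=(s,\dots,s),\qquad(\alpha_c,\alpha_c)=4s .$$

The *depth* of a weight $\nu$ of $V^{\otimes d}$, or of a summand $V_\nu^*\subset A_d$, is the coefficient of $\alpha_c$ in $d\varpi-\nu$. Write $V=\bigoplus V^{(\tau)}$ for the depth grading, so $V^{(0)}=W$. Let $\operatorname{cas}(\nu)=(\nu,\nu+2\rho)$, and define $\operatorname{cas}_L$ likewise. We use the following standard data, where $\epsilon^*$ is the highest weight of depth two.

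| $G$ | $V^{(0)},V^{(1)},\dots$ | $\epsilon^*$ | $h=(\varpi-\epsilon^*,\rho)$ | $q=\operatorname{cas}_L(e_1)$ |
|---|---|---|---|---|
| F₄ | 6, 14, 6 | $e_1-z$ | 16 | 7 |
| E₆ | 10, 16, 1 | $-2z$ | 16 | 9 |
| E₇ | 12, 32, 12 | $e_1-z$ | 17 | 11 |
| E₈ | 14, 64, 91+1, 64, 14 | $e_1+e_2$ | 18 | 13 |

Each irreducible piece is trivial, $W$, a half-spin module, or a summand of $\Lambda^2W$. So every weight $\epsilon$ of $V$ has $|\bar\epsilon_i|\le1$. If $\epsilon$ has depth at least two, then $\epsilon\le\epsilon^*$, and hence $(\varpi-\epsilon,\rho)\ge h$.

By Lemma 6, $I$ is the sum of the summands of positive depth. Thus $I_1=0$. The highest weights of $W\otimes W$ are $2\varpi$, $2\varpi-\alpha_a$ and $\omega_c$. So $I_2$ is $Q$ with its $V^*_{\omega_c}$-part removed, as claimed. We treat the other generators according to their depth.

### 5.1. Depth at least two: a Casimir bound

Let $U_d\subset V^{\otimes d}$ be the sum of the summands whose highest weight has depth zero. Let $D_d$ be the intersection of the translates of $U_{d-1}\otimes V$ under the symmetric group $\mathfrak S_d$.

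The annihilator of $I_d$ is $(E^{*\otimes d}\otimes U_d)^{\mathfrak S_d}$. The annihilator of $A_1I_{d-1}$ consists of the symmetric tensors in $E^{*\otimes d}\otimes U_{d-1}\otimes V$. Therefore
$$\mathcal G_d^*=(E^{*\otimes d}\otimes D_d/U_d)^{\mathfrak S_d}. \tag{6}$$

**Lemma 8.** *Suppose $d\ge3$ and $V_\nu\subset D_d$, where $\nu$ has depth $\tau\ge2$. Then $d=3$ and $(G,\nu)$ is one of $(\mathrm E_6,0)$, $(\mathrm E_7,\omega_7)$, $(\mathrm E_8,\omega_7)$.*

*Proof.* Put $k=d-1$. For a set $S$ of tensor positions, let $\Theta_S$ be the Casimir operator acting on those positions, minus $|S|\operatorname{cas}(\varpi)$. On a summand $V_\mu$ in those positions it acts by
$$\theta_{|S|}(\mu)=\operatorname{cas}(\mu)-|S|\operatorname{cas}(\varpi).$$
The operator $\Theta_S$ is the sum of the $\Theta_{\{i,j\}}$ over all pairs in $S$. Counting pairs gives
$$\sum_{|S|=k}\Theta_S=(k-1)\Theta_{\{1,\dots,d\}}.$$

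Fix a Hermitian form on $V$ invariant under a compact form of $G$, and take a unit vector $v\in V_\nu$. Since $v\in D_d$, each number $\langle\Theta_Sv,v\rangle$ with $|S|=k$ is a convex combination of values $\theta_k(\mu)$ with $V_\mu\subset U_k$ and $V_\nu\subset V_\mu\otimes V$. So some such $\mu$ satisfies
$$(k+1)\theta_k(\mu)\le(k-1)\theta_{k+1}(\nu).$$

The difference $\epsilon=\nu-\mu$ is a weight of $V$ of depth $\tau$. Since $|\epsilon|\le|\varpi|$,
$$\theta_{k+1}(\nu)\le\theta_k(\mu)+2(\mu,\epsilon)-2(\varpi-\epsilon,\rho).$$
Together these give
$$\theta_k(\mu)\le(k-1)\bigl((\mu,\epsilon)-(\varpi-\epsilon,\rho)\bigr).$$

Now $\mu=kz+\bar\mu$, where $\bar\mu$ is a sum of $k$ vectors $\pm e_i$. Since $s\tau\geq1$,
$$\theta_k(\mu)=k(k-1)|z|^2+\operatorname{cas}_L(\bar\mu)-kq,\qquad(\mu,\epsilon)=k|z|^2-ks\tau+(\bar\mu,\bar\epsilon)\le k|z|^2 .$$
Consequently
$$(k-1)h\le(k-1)(\varpi-\epsilon,\rho)\le kq-\operatorname{cas}_L(\bar\mu). \tag{7}$$

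If $\bar\mu\ne0$, as happens whenever $k$ is odd, then $\operatorname{cas}_L(\bar\mu)\ge q$. This contradicts (7), because $h>q$. So $\bar\mu=0$ and $k$ is even. The table gives $3h>4q$, which excludes $k\ge4$. For F₄ it gives $h>2q$, which also excludes $k=2$.

Thus $G$ has type E, $k=2$ and $\mu=2z$. Moreover $\bar\epsilon=\bar\nu$ is dominant for $L$. For E₆ and E₇ this forces $\epsilon=\epsilon^*$.

For E₈ we have $(\varpi,\rho)=29$, so (7) gives $(\epsilon,\rho)\ge3$. Thus $\epsilon$ is a positive root of depth at least two, hence a root of $L$. Dominance again gives $\epsilon=\epsilon^*$. In each case $\nu=2z+\epsilon^*$ is the stated weight. ∎

### 5.2. The three remaining cubics

We show that each $\nu$ of Lemma 8 contributes exactly $S^3E\otimes V_\nu^*$ to $\mathcal G$. By (6), we must show that $\operatorname{Hom}_G(D_3,V_\nu)$ is the one-dimensional trivial representation of $\mathfrak S_3$.

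For E₆ we have $D_3=V^{\otimes3}$. The module $V^*$ occurs once in $V\otimes V$. So the only invariant trilinear form is the symmetric cubic form.

For E₇ and E₈, the module $V_\nu$ occurs twice in each of $S^2V\otimes V$ and $\Lambda^2V\otimes V$. For E₇ this holds because $V_\nu=V$ is self-dual and $V\otimes V$ is multiplicity-free, with two summands in each square.

For E₈ we use the following consequence of the multiplicity formula of [PRV]. For dominant $\mu\ne\nu$, the module $V_\nu$ occurs once in $V_\mu\otimes\mathfrak g$ if $\nu-\mu$ is a root, and otherwise does not occur. For $\mu=\nu$, its multiplicity is the number of nonzero Dynkin labels of $\nu$. Thus $\mu=2\omega_8,\omega_1$ from $S^2V$, and $\mu=\omega_7,\omega_8$ from $\Lambda^2V$, each contribute once, while $\mu=0$ does not contribute.

So $\operatorname{Hom}_G(V^{\otimes3},V_\nu)$ has dimension four, and a transposition has trace zero on it. The space $\operatorname{Hom}_G(D_3,V_\nu)$ is its quotient by the permutations of the maps that factor through $(V^{\otimes2}/U_2)\otimes V$. Up to a scalar there is one such map:
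$$f(x,y,v)=\langle x,y\rangle v\quad(\mathrm E_7),\qquad f(x,y,v)=\pi([x,y]\wedge v)\quad(\mathrm E_8).$$
Here $\langle\,,\rangle$ is the symplectic form, and $\pi$ projects $\Lambda^2\mathfrak g$ onto the kernel $V_{\omega_7}$ of the bracket.

The three cyclic permutations of $f$ are linearly independent, because there is a triple on which exactly one is nonzero. For E₇, take $\langle x,y\rangle\ne0$ and $v\neq0$ orthogonal to both. For E₈, take root vectors for $\alpha,-\alpha,\beta$ with $\beta\perp\alpha$.

Since $f$ is alternating in $x,y$, a transposition has trace $-1$ on the span of these three maps. It therefore has trace $1$ on the one-dimensional quotient, as required.

### 5.3. Depth one: a syzygy calculation

Grade $A$ by giving $E\otimes V^{(\tau)*}$ depth $\tau$. Then
$$A^{(0)}=B:=\operatorname{Sym}(E\otimes W^*),\qquad A^{(1)}=B\otimes E\otimes V^{(1)*}.$$
Let $\mathfrak g_{-1}$ be the sum of the root spaces with $\alpha_c$-coefficient $-1$. It is the irreducible $L$-module of highest weight $\sigma$, and it generates the opposite nilradical. It lowers depth in $A$ by one and kills $B$.

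A summand $V_\nu^*$ of depth $\tau$ lies in $A^{(\ge\tau)}$. Its subspace killed by $\mathfrak g_{-1}$ is its intersection with $A^{(\tau)}$. This is the dual of the irreducible $L$-module of highest weight $\bar\nu$. Consequently $I^{(0)}=0$, and $I^{(1)}$ is the kernel of the $B$-linear map
$$\partial:B\otimes E\otimes V^{(1)*}\longrightarrow B\otimes\mathfrak g_{-1}^*$$
given by the action. Furthermore, the depth one summands of $\mathcal G$ correspond bijectively to the $GL(E)\times L$-summands of
$$\mathcal G^{(1)}=I^{(1)}/B_+I^{(1)}.$$
So we need the minimal generators of $\ker\partial$.

Since $W$ is minuscule, $\mathfrak g_{-1}\otimes W$ has two summands, of highest weights $\sigma+e_1$ and $\sigma-e_n$. It surjects onto $V^{(1)}$, and $\varpi-\alpha_c$ is not a weight of $V$. So $V^{(1)}$ is the second summand. Hence, up to a scalar, $\partial$ is the only nonzero $GL(E)\times L$-equivariant matrix of linear forms between these two free modules.

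Let $X$ be the closed $L$-orbit in $\mathbb P(\mathfrak g_{-1})$. It is a spinor variety or a Lagrangian Grassmannian. Its tautological bundle $\mathcal R\subset W$ satisfies $(W/\mathcal R)^*\cong\mathcal R$. The geometric technique [We, Theorems 5.1.2 and 5.4.1] gives a minimal equivariant complex of free $B$-modules, exact in positive degrees, with terms
$$\mathbf F_i=\bigoplus_{\ell(\lambda)\le n} S_{\lambda'}E\otimes H^{|\lambda|-i}\bigl(X,S_\lambda\mathcal R\otimes\mathcal O(1)\bigr)\otimes B(-|\lambda|).$$

**Lemma 9.** *The contributions with $i\le2$ are the following. An entry $\lambda\mapsto\bar\nu$ means that the cohomology is dual to the irreducible $L$-module of highest weight $\bar\nu$.*

- *For $i=0$: $\emptyset\mapsto\sigma$.*
- *For $i=1$: $(1)\mapsto\sigma-e_n$.*
- *For $i=2$ in type Dₙ: $(2,1)\mapsto\sigma-e_n$ and $(n+1)\mapsto3(\sigma-e_n)$.*
- *For $i=2$ in type C₃: $(1,1)\mapsto e_1$ and $(3)\mapsto e_1+e_2$.*

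*Proof.* Apply Bott's theorem to the strictly decreasing sequence
$$\sigma+\rho_L-(\lambda_n,\dots,\lambda_1)=(-x_n,\dots,-x_1).$$
There is cohomology only when the $|x_m|$ are distinct and nonzero. List them as $y_1<\dots<y_n$, and let $S$ be the set of $p$ for which $y_p$ comes from a positive $x_m$.

*Type Dₙ.* Here $x_m=\lambda_m-m+\frac12$. Write $y_p=p-\frac12+u_p$, with integers $0\le u_1\le\dots\le u_n$. Since $x_m\ge\frac12-n$, we have $u_p\le n-p$ for $p\notin S$. The cohomological degree is
$$\#\{m<m':x_m+x_{m'}>0\}=\sum_{p\in S}(p-1).$$
Subtracting this from $|\lambda|$ gives
$$i=\sum_{p\in S}(p+u_p)-\sum_{p\notin S}u_p,\qquad \bar\nu=\bigl(u_n+\tfrac12,\dots,u_2+\tfrac12,(-1)^{|S|}(u_1+\tfrac12)\bigr).$$
If $u=0$, then $i\le2$ means $S=\emptyset,\{1\}$ or $\{2\}$. These give $\lambda=\emptyset,(1),(2,1)$.

If $u_n>0$, then $n\in S$. Let $m$ be the largest index outside $S$, or $0$ if there is none. Then $\sum_{p\notin S}u_p\le m(n-m)$, so
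$$i\ge\sum_{p>m}(p-m+u_p)\ge2 .$$
Equality forces $S=\{n\}$ and $u=(1,\dots,1)$. This gives $\lambda=(n+1)$.

*Type C₃.* Here $x_m=\lambda_m-m-1$. Write $y_p=p+u_p$, with $0\le u_1\le u_2\le u_3$. For $p\notin S$ we have $u_p\le4-p$. The cohomological degree is $\sum_{p\in S}p$, so
$$i=\sum_{p\in S}(p+1+u_p)+\sum_{p\notin S}(1-u_p),\qquad\bar\nu=(u_3,u_2,u_1).$$
The second sum is at least $-2$, and it is nonnegative if $u_3=0$. So $3\in S$ implies $i\ge3$.

If $3\notin S$, then all $u_p\le1$ and every term is nonnegative. The solutions of $i\le2$ are $S=\emptyset$ with $u=(1,1,1),(0,1,1),(0,0,1)$, and $S=\{1\}$ with $u=(0,1,1)$. They give $\lambda=\emptyset,(1),(1,1),(3)$ respectively. ∎

Thus $\mathbf F_1$ and $\mathbf F_0$ are the source and target of $\partial$. The differential between them is nonzero, since $\mathbf F$ is minimal and exact at $\mathbf F_1$. It therefore equals $\partial$ up to a scalar. By exactness and minimality,
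$$\mathcal G^{(1)}\cong\mathbf F_2\otimes_B\mathbb C.$$

Finally, a weight of degree $d$ and depth one with projection $\bar\nu$ is $\nu=dz-\alpha_c+\bar\nu-\sigma$. Hence
$$(\nu,\alpha_c)=s\Bigl(d-4-\sum_m(\bar\nu_m-s)\Bigr).$$
This is zero for all four contributions to $\mathbf F_2$, so $\nu$ is read off from the Dynkin labels of $\bar\nu$. In type E we obtain $S_{21}E\otimes V^*_{\omega_2}$ and $\Lambda^{n+1}E\otimes V^*_{3\omega_2}$. For F₄ we obtain $S^2E\otimes V^*_{\omega_4}$, already counted in $I_2$, and $\Lambda^3E\otimes V^*_{\omega_3}$.

Together with $I_2$ and §§5.1–5.2, this accounts for all of $\mathcal G$. All the $G$-modules that occur are self-dual, so Theorem 2 follows. ∎

## 6. Proof of Corollary 5

For E₆, with $J=(1,3,4,2)$ and $\dim E=4$, we have $\Lambda^5E=0$. Theorem 1 then gives $I_J=(Q)$, which is Conjecture 7.7. (In [SW, §7] the polynomial ring is written $\operatorname{Sym}(E\otimes V)$, which exchanges the labels $\omega_1$ and $\omega_6$.)

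For $\dim E=5$, Theorem 3(a) says that $(Q)$ is the ideal of the union of the varieties of the two maximal chains, $(1,3,4,2)$ and $(1,3,4,5,6)$. For five vectors the second chain gives the same variety as $(1,3,4,5)$, because its Levi subgroup is transitive on hyperplanes in $W_J$. These are the two varieties of Remark 7.6.

The other four conjectures would make each $GL(E)$-multiplicity space of $\operatorname{Tor}_1^A(\mathbb C[Y_J],\mathbb C)$ a direct sum of Schur functors of $V$. By Theorem 2 there are multiplicity spaces that are irreducible $G$-modules of dimensions
$$273,\qquad78,\qquad912,\qquad30380$$
for F₄, E₆, E₇, E₈ respectively. Each would have to be a single Schur functor.

An irreducible $SL(V)$-module has dimension $1$, $\dim V$, or at least $\binom{\dim V}{2}$. The pairs $\bigl(\dim V,\binom{\dim V}2\bigr)$ are
$$(26,325),\qquad(27,351),\qquad(56,1540),\qquad(248,30628).$$
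Each of the four dimensions lies strictly between the two numbers of its pair. So all four conjectures fail. ∎
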